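\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}
\newenvironment{prf}{\noindent{\bf Proof: }}{\hfill$\Box$\medskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\mT}{{\mathbb T}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\Rot}{{\mathsf R}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Quasiperiodic Bound States of Arbitrarily Many BPS Monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
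The slow motion of $k$ BPS monopoles is described by the geodesic flow on a hyperk\"ahler moduli space. Bound states of two monopoles have been known since 1988, but for $k\geq3$ the known bounded geodesics are symmetric and form a null set. We prove that for every $k\geq 3$ the bounded geodesics of the centered $SU(2)$ moduli space have infinite Liouville measure. The geodesics we construct lie on invariant Lagrangian tori and keep all mutual distances of order $\rho$, where $\rho$ is arbitrarily large. Their measure is $\rho^{3(k-1)/2-o(1)}$, and this exponent is optimal in the region they occupy. The proof rescales the flow to a Newtonian many-body problem whose couplings are set by the electric charges, constructs KAM tori for that problem one body at a time, and continues them to the exact metric.
\end{abstract}

\subsection*{Keywords: BPS monopoles, geodesic flows, KAM theory, Gibbons--Manton metric}

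\section{Introduction}

Bogomolny--Prasad--Sommerfield (BPS) monopoles are solitons of Yang--Mills--Higgs theory that exert no force on each other when at rest. Manton \cite{Ma} proposed that slowly moving monopoles follow geodesics on the moduli space of static solutions, and Stuart \cite{St} justified this over long finite times. An old question, which goes back to Jaffe and Taubes \cite{JT} (see \cite{BM}), is whether monopoles can orbit one another. For two monopoles, Gibbons and Manton \cite{GM86} found elliptical orbits of the asymptotic metric. Wojtkowski \cite{Wo} used KAM theory to obtain bounded geodesics of the exact Atiyah--Hitchin metric \cite{AH}, and Bates and Montgomery \cite{BM} found closed ones.

These results rest on an explicit metric and on a reduction to two degrees of freedom. Neither is available for three or more monopoles. Bielawski \cite{Bi96} obtained closed geodesics for every charge by embedding the two-monopole space totally geodesically; see also Houghton and Sutcliffe \cite{HS}. Such motions have measure zero. For monopoles of distinct types in larger gauge groups, there are no bounded geodesics at all \cite{Gi,GRG}. To our knowledge, it has remained open for every $k\geq3$ whether $k$ monopoles of the $SU(2)$ theory stay bound for a set of initial data of positive measure.

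We show that they do. Section \ref{method} outlines the argument. Section \ref{background} reviews the moduli space and derives its large-distance limit. The theorem is stated and illustrated in section \ref{main} and proved in section \ref{proof}. Section \ref{conc} discusses what remains open.

\subsection{Methodology and results}\label{method}

Moving monopoles carry electric charges $q_i$, and two distant monopoles attract with a force proportional to $(q_i-q_j)^2/r^2$. When all distances are of order $\rho$ and all velocities are of order $\rho^{-1/2}$, the geodesic flow is therefore close to a Newtonian $k$-body problem coupled to $k-1$ rapidly rotating phases. Theorem \ref{t:main} shows that this regime contains invariant tori whose measure tends to infinity with $\rho$.

There are three difficulties. The first is that the limit problem is not close to an integrable one in general. We treat it in a hierarchical configuration, where the twist comes from an averaged quadrupole interaction. This idea comes from the lunar three-body problem \cite{JM,Zh}, and it has recently been used inductively for $N$ gravitating bodies \cite{NB}. In gravitation, the dipole interaction vanishes because couplings are products of masses. Here it does not, and we suppress it by giving each new monopole a very large electric charge.

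Second, the exact flow does not conserve the individual electric charges. However, Bielawski \cite{Bi98} showed that the terms responsible are exponentially small in $\rho$. Our twist is only polynomially small, so a KAM theorem with explicit constants applies.

Third, rotational symmetry makes the frequency map degenerate. We remove this degeneracy with a device of Herman \cite{Fe}, which is to add a function of the vertical angular momentum to the Hamiltonian.

\section{Physical Background}\label{background}

The moduli space $M_k$ of framed $SU(2)$ monopoles of charge $k$ on $\mR^3$ has dimension $4k$. Its $L^2$ metric $g$ is complete and hyperk\"ahler, and hence Ricci-flat \cite{AH}. Translations and the overall phase act freely by isometries. The quotient
\[ M_k^0=M_k/(\mR^3\times S^1) \]
is the centered moduli space. Locally, $M_k$ is the product of $M_k^0$ and a flat factor, so geodesics of $M_k^0$ describe the relative motion. Rotations of $\mR^3$ also act by isometries.

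Well-separated monopoles have positions $x_i=(w_i,z_i)\in\mC\times\mR$ and phases $\theta_i\in\mT=\mR/2\pi\mZ$. We call the $z$-direction vertical and set
\[ r_{ij}=|x_i-x_j|,\qquad \cU_\rho=\{(x,\theta): |w_i-w_j|>\rho \mbox{ for all } i\neq j\}. \]
In suitable units, the Gibbons--Manton metric \cite{GM95} on $\cU_\rho$ is
\begin{equation}\label{e:GM}
 \tilde g=\sum_{i,j}\Phi_{ij}\,dx_i\cdot dx_j+\sum_{i,j}(\Phi^{-1})_{ij}(d\theta_i+W_i)(d\theta_j+W_j),
\end{equation}
where $\Phi_{ij}=1/r_{ij}$ for $i\neq j$ and
\[ \Phi_{ii}=1-\sum_{j\neq i}\frac1{r_{ij}},\qquad W_i=-\sum_{j\neq i}\frac{z_i-z_j}{r_{ij}}\,d\arg(w_i-w_j). \]
The vertical direction selects a complex structure on both spaces. On $\cU_\rho$, its $(1,0)$-forms are spanned by $dw_i$ and $\sum_j\Phi_{ij}dz_j+\sqrt{-1}\,(d\theta_i+W_i)$.

\begin{thm}[Bielawski {\cite[Theorem 7.2]{Bi98}}]\label{t:biel}
There are $c,\rho_0>0$ and a holomorphic embedding $\phi:\cU_{\rho_0}/S_k\to M_k$ such that $|\phi^*g-\tilde g|=O(e^{-c\rho})$ on $\cU_\rho$ as $\rho\to\infty$.
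\end{thm}

We also use a property that is built into the construction of $\phi$. Both spaces are moduli spaces of Nahm data, and $\phi$ matches points with the same rational-map coordinates \cite[\S7]{Bi98}, \cite[\S9]{Bi98b}. These are the poles of the rational map and the values of its numerator at the poles. On both sides, horizontal translations shift the poles, vertical translations and the overall phase rescale the values, and vertical rotations multiply poles and values by unimodular constants. Hence $\phi$ intertwines the actions of $\mR^3\times S^1$. Modulo this group, it also intertwines the rotations about the vertical axis. From now on, we omit $\phi$ from the notation.

Write a covector as $\sum_i(p_i\cdot dx_i+q_i\,d\theta_i)$. The $q_i$ are the electric charges. We pass to $T^*M_k^0$ by imposing
\[ \sum x_i=0,\qquad \sum p_i=0,\qquad \sum q_i=0 \]
and taking $\theta$ modulo a common shift. Let $H$ and $\tilde H$ be the geodesic Hamiltonians of $g$ and $\tilde g$ on this space. Then
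\begin{equation}\label{e:Htilde}
 \tilde H=\frac12|q|^2+\frac12\sum_{i,j}(\Phi^{-1})_{ij}\,\hat p_i\cdot\hat p_j-\frac12\sum_{i<j}\frac{(q_i-q_j)^2}{r_{ij}},
\end{equation}
where $\sum\hat p_i\cdot dx_i=\sum (p_i\cdot dx_i-q_iW_i)$.

Now put $x=\eps^{-2}X$ and $p=\eps P$. The entries of $\Phi-\mathrm{Id}$ and the coefficients of $W_i$ are homogeneous of degree $-1$ in $x$. The symplectic form and the Hamiltonian therefore become
\begin{equation}\label{e:scaled}
 \Omega=dq\wedge d\theta+\eps^{-1}dP\wedge dX,\qquad
 \tilde H=\frac12|q|^2+\eps^2\left[\cN_q(X,P)+O(\eps)\right],
\end{equation}
where
\begin{equation}\label{e:N}
 \cN_q(X,P)=\frac12\sum_i|P_i|^2-\frac12\sum_{i<j}\frac{(q_i-q_j)^2}{|X_i-X_j|}.
\end{equation}
The bracket in (\ref{e:scaled}) is independent of $\theta$. It is smooth up to $\eps=0$ as long as the $X_i$ have distinct horizontal projections.

\section{Main Result}\label{main}

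We normalize Liouville measure on the unit cotangent bundle of $M_k^0$ so that $\meas(E)$ is the symplectic volume of $\{t\xi:\xi\in E,\ 0<t\leq1\}$. Given $c_0>1$ and a large $\rho$, the inequalities
\begin{equation}\label{e:region}
 c_0^{-1}\rho\leq|w_i-w_j|\leq r_{ij}\leq c_0\rho\qquad(i\neq j)
\end{equation}
define a compact subset of $M_k^0$. Let ${\mathcal B}_\rho$ be the set of unit covectors whose geodesics remain in this subset for all $t\in\mR$.

\begin{thm}\label{t:main}
For every $k\geq3$, there are constants $c_0$ and $c_1$ such that the following holds for each $\delta>0$ and all sufficiently large $\rho$. The set ${\mathcal B}_\rho$ contains a union ${\mathcal Q}_\rho$ of invariant Lagrangian tori, on each of which the geodesic flow is conjugate to a linear flow, and
\[ \rho^{\frac32(k-1)-\delta}\leq\meas({\mathcal Q}_\rho)\leq\meas({\mathcal B}_\rho)\leq c_1\,\rho^{\frac32(k-1)}. \]
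\end{thm}

\begin{cor}
For every $k\geq3$, the bounded geodesics of $M_k^0$ have infinite Liouville measure. So do the bounded geodesics that avoid any given compact set.
\end{cor}

The corollary is obtained by letting $\rho\to\infty$.

\begin{rem}
The theorem concerns the exact metric $g$ and assumes no symmetry of the initial data. It makes no claim about the full Yang--Mills--Higgs evolution, in which orbiting monopoles are expected to radiate.
\end{rem}

The next two subsections describe the motions that the proof produces.

\subsection{Example 1: Three monopoles}

Two monopoles form a nearly circular binary. The third has a much larger relative electric charge and travels on a much larger, eccentric ellipse. The two orbital planes are slightly inclined, and both ellipses precess. The tori have dimension eight. Two angles are relative phases, two are mean anomalies, and four describe the orientation of the ellipses.

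\subsection{Example 2: Four or more monopoles}

Each further monopole orbits the cluster formed by its predecessors. In units where the cluster has size and charges of order one, the new monopole has charge of order $\eps^{-5}$ and distance of order $\eps^{-4}$, for a new small parameter $\eps$. Its orbital frequency is then of order $\eps$. Its quadrupole interaction with the cluster is of order $\eps^2$, while the dipole interaction is only $O(\eps^3)$. Each new monopole adds four dimensions to the tori.

\section{Proof of the main result}\label{proof}

Sections \ref{s:kam} and \ref{s:avg} give a persistence lemma for systems with several time scales. Sections \ref{s:add} and \ref{s:twist} use it to construct tori of (\ref{e:N}) by induction. Sections \ref{s:error} and \ref{s:end} use it once more to pass to the exact metric.

\subsection{KAM theory with polynomial constants}\label{s:kam}

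A vector $\omega\in\mR^d$ is $(\eta,\tau)$-Diophantine if $|j\cdot\omega|\geq\eta|j|^{-\tau}$ for all $j\in\mZ^d\setminus\{0\}$. It is Diophantine if this holds for some $\eta,\tau>0$. For $d=1$, this just means $\omega\neq0$.

Let $T$ be a smooth invariant Lagrangian torus of a smooth Hamiltonian, on which the flow is smoothly conjugate to a linear flow with Diophantine frequency $\omega$. There are symplectic coordinates $(A,\alpha)$ in which $T=\{A=0\}$ and the Hamiltonian is
\[ \mathrm{const}+\omega\cdot A+\tfrac12Q(\alpha)A\cdot A+O(|A|^3). \]
The mean of $Q$ is the torsion of $T$. We call $T$ a \emph{Kolmogorov torus} if its torsion is invertible. We need two standard facts.

\begin{itemize}
\item[(F1)] For any $m$, Birkhoff normalization gives coordinates in which $T=\{A=0\}$ and the Hamiltonian is $h(A)+O(|A|^m)$. Here $h'(0)=\omega$, and $h''(0)$ is the torsion.
\item[(F2)] A first integral is constant on $T$, and its Hamiltonian flow acts on $T$ by translations. Indeed, it is constant because orbits are dense. Its vector field is then tangent to $T$ because $T$ is Lagrangian, and its flow commutes with a minimal linear flow. This argument also applies to finitely smooth tori.
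\end{itemize}

We use the following special case of \cite[Theorem 4]{Ko}. Let ${\mathbb B}$ be the unit ball in $\mR^d$.

\begin{thm}[Koudjinan]\label{t:kou}
Let $\nu>d\geq2$ be integers and $l=5\nu$. There is $b>0$ such that the following holds for small $\eta$. Consider $h(y)+{\mathsf P}(y,x)$ on ${\mathbb B}\times\mT^d$, and suppose that
\[ {\mathsf K}:=\max\{1,\|h\|_{C^l}\}\leq\eta^{-1},\quad {\mathsf T}:=\sup\|(h'')^{-1}\|\leq\eta^{-1},\quad \|{\mathsf P}\|_{C^l}\leq\eta^b. \]
Let ${\mathcal G}$ be the set of $y$ for which $h'(y)$ is $(\eta,\nu-1)$-Diophantine. For each $y\in{\mathcal G}$ outside a boundary layer of width $o(1)$, there is an invariant Lagrangian torus with frequency $h'(y)$. It has a linearizing parametrization $\alpha\mapsto(v(\alpha),u(\alpha))$ of class $C^\nu$ with
\[ |v-y|\leq2\eta,\qquad \|u'-\mathrm{Id}\|\leq o(1)\,({\mathsf K}{\mathsf T})^{-2}. \]
The complement of these tori has measure at most $(3\pi)^d|{\mathbb B}\setminus{\mathcal G}|+o(1)$. The terms $o(1)$ tend to zero with $\eta$, uniformly in $h$ and ${\mathsf P}$.
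\end{thm}

We also use Salamon's regularity theorem \cite{Sa}. There is $r=r(d)$ such that, for a $C^\infty$ Hamiltonian, such a parametrization is $C^\infty$ if it is $C^r$, its frequency is Diophantine with exponent $\tau=d$, and its torsion is invertible.

\begin{lem}\label{t:kam}
For each $d\geq2$, there are $l$ and $a$ such that the following holds for small $\vartheta>0$. Let $h$ and ${\mathsf P}$ be smooth on ${\mathbb B}\times\mT^d$, with
\[ \|h\|_{C^l}\leq\vartheta^{-1},\qquad\|(h'')^{-1}\|\leq\vartheta^{-1},\qquad\|{\mathsf P}\|_{C^l}\leq\vartheta^a. \]
Then invariant Lagrangian tori of $h+{\mathsf P}$ with Diophantine linear flow fill at least half of ${\mathbb B}\times\mT^d$. At least one of them is a Kolmogorov torus.
\end{lem}

\begin{prf}
Apply Theorem \ref{t:kou} with $\nu>\max\{d,r(d)\}$, $\eta=\vartheta^{4d+1}$, and $a=(4d+1)\max\{b,1\}$. Cut ${\mathbb B}$ into $O(\vartheta^{-3d})$ convex pieces of diameter at most $\vartheta^3$. For $y,y_0$ in the same piece, $h''(y_0)^{-1}h''(y)=\mathrm{Id}+O(\vartheta)$. Hence $h'$ is injective on the piece. Its Jacobian has modulus at least $\vartheta^d$, and its image has diameter at most one.

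In any set of diameter one, the vectors that are not $(\eta,\nu-1)$-Diophantine have measure $O(\eta\sum_j|j|^{-\nu})=O(\eta)$. Thus $|{\mathbb B}\setminus{\mathcal G}|=O(\eta\vartheta^{-4d})=O(\vartheta)$, which proves the first claim.

Almost every vector is Diophantine with exponent $d$, so one of the tori has such a frequency $h'(y)$. Its torsion is the mean of $(u')^{-1}(h+{\mathsf P})_{yy}(u')^{-T}$. This differs from $h''(y)$ by
\[ O\left({\mathsf K}\|u'-\mathrm{Id}\|+{\mathsf K}\eta+\vartheta^a\right)=o(1/{\mathsf T}), \]
so it is invertible. The regularity theorem shows that this torus is smooth.
\end{prf}

\subsection{Averaging on several time scales}\label{s:avg}

The next lemma is a variant of the properly degenerate KAM theorems of Arnold \cite{Ar} and Han, Li, and Yi \cite{HLY}. We need a version whose conclusion can be fed into an induction.

Let $I=(A,\Lambda,B,\Gamma)$ range over a neighborhood of $0$ in $\mR^{d_1}\times\mR\times\mR^{d_2}\times\mR$, with conjugate angles $(\alpha,\lambda,\beta,\gamma)$. In \emph{case I},
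\begin{align*}
 \Omega&=dA\wedge d\alpha+dB\wedge d\beta+\eps^{-7}(d\Lambda\wedge d\lambda+d\Gamma\wedge d\gamma),\\
 {\mathcal H}&=h(A)+\eps^{-6}E(\Lambda)+\eps^2F+R.
\end{align*}
In \emph{case II}, the variables $\Lambda,\lambda,\Gamma,\gamma$ are absent, and
\[ \Omega=dA\wedge d\alpha+\eps^{-1}dB\wedge d\beta,\qquad {\mathcal H}=h(A)+\eps^2F+R. \]
All functions are smooth, and $F$ is also smooth in $\eps$ up to $\eps=0$. We assume the following.

\begin{itemize}
\item[(H1)] The matrix $h''(0)$ is invertible. In case I, $h'(0)$ is Diophantine, $E'(0)E''(0)\neq0$, and $F$ is independent of $\gamma$. In case II, $F$ is independent of $\alpha$.
\item[(H2)] On $\cZ=\{A=0,\ \eps=0\}$, the mean of $F$ over $(\alpha,\lambda)$ is a function $f(\Lambda,B,\Gamma)$ independent of $\beta$. The vector $f_B(0)$ is Diophantine, and the Hessian of $f$ with respect to $(B,\Gamma)$ is invertible at $0$.
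\end{itemize}

\begin{lem}\label{t:scales}
There are $l$ and $N$, depending only on $d_1$ and $d_2$, with the following property. Assume (H1) and (H2), let $0<s<1$, and suppose that $\|R\|_{C^l}=O(\eps^N)$ on $\{|I|\leq\eps^{s/2}\}$. Then for small $\eps$ this set contains a Kolmogorov torus of ${\mathcal H}$. In case II, it also contains invariant Lagrangian tori with Diophantine linear flow whose union has symplectic volume at least $c\,\eps^{s(d_1+d_2)-d_2}$, where $c>0$.
\end{lem}

\begin{prf}
\emph{Normal form.} Give $A$ and $\eps$ weight 2, and give $\Lambda$, $B$, and $\Gamma$ weight 1. A function has weight $j$ if every monomial in its Taylor series at $(I,\eps)=0$ has weight at least $j$. In particular, a function that vanishes on $\cZ$ has weight 2.

We remove $\alpha$, then $\lambda$, and then $\beta$ from $F$. Only the last stage is needed in case II. At each stage, write $F=\bar F+\tilde F$, where $\bar F$ is the mean over the current angle, and suppose that $\tilde F$ has weight $j$. Let $\chi$ be the solution of ${\mathcal D}\chi=\tilde F$ with zero mean, and let $S$ be the generator in the table below. By (H1) and (H2), $\chi$ is smooth and has weight $j$. It is independent of $\gamma$ and of the angles already removed.

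Let $\Psi_t$ be the Hamiltonian flow of $S$, and let $L$ denote differentiation along it. Direct computation gives $L({\mathcal H}-R)=\eps^2(\cE-\tilde F)$, with
\[
\begin{array}{c|c|c|c}
 \mbox{angle}&{\mathcal D}&S&\cE\\ \hline
 \alpha&h'(0)\cdot\partial_\alpha&\eps^2\chi&LF-(h'(A)-h'(0))\cdot\chi_\alpha-\eps E'\chi_\lambda\\
 \lambda&E'(\Lambda)\,\partial_\lambda&\eps\chi&LF\\
 \beta&f_B(0)\cdot\partial_\beta&\chi\ \mbox{(I)},\ \ \eps^{-1}\chi\ \mbox{(II)}&\tilde F_\beta\cdot\chi_B-(F_B-f_B(0))\cdot\chi_\beta
\end{array}
\]
By Taylor's formula, composition with $\Psi_1$ replaces $F$ by
\begin{equation}\label{e:newF}
 \bar F+\cE+\int_0^1(1-t)\,[L(\cE-\tilde F)]\circ\Psi_t\,dt.
\end{equation}

We claim that the last two terms have weight $j+1$ and vanish on $\cZ$. On functions independent of the angles already removed, $L$ raises the weight by at least $j+2$ in the first stage and $j+1$ in the second. In both, $L$ contains a factor $\eps$. The flow displaces the actions by functions that vanish on $\cZ$, so composition with it preserves weights and vanishing on $\cZ$. This proves the claim for the first two stages, after which $F=f$ on $\cZ$.

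In the third stage, $\tilde F$ and $\chi$ therefore vanish on $\cZ$, and we may take $j\geq2$. On functions of $(I,\beta,\eps)$, we have $L=\chi_B\cdot\partial_\beta-\chi_\beta\cdot\partial_B$ in both cases. This operator vanishes on $\cZ$ and raises the weight by at least $j-1\geq1$. Since $F_B-f_B(0)$ has weight 1, the claim follows again.

We repeat each stage until $\tilde F$ has a prescribed large weight, and then move $\eps^2\tilde F$ into the remainder. On $\{|I|\leq\eps^s\}$, the transformations displace the actions by $O(\eps^s)$. Their composition has bounded derivatives, except that in case II it shifts $\alpha$ by $\eps^{-1}$ times a smooth function of $(I,\beta,\eps)$. It therefore increases $C^l$ norms by a factor $O(\eps^{-l})$ at most. Moreover, a function of weight $j$ has $C^l$ norm $O(\eps^{s(j/2-l)})$ where $|I|=O(\eps^s)$. After finitely many steps, we thus obtain
\[ {\mathcal H}={\mathcal H}_0+R',\qquad {\mathcal H}_0=h(A)+\eps^{-6}E(\Lambda)+\eps^2\hat f(I,\eps),\qquad\|R'\|_{C^l}=O(\eps^{N-l}) \]
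on $\{|I|\leq\eps^s\}$, where $\hat f=f$ on $\cZ$.

\emph{Twist.} Let $\Delta=\diag(1,\eps^3,\eps^{-1},\eps^{-1})$, in blocks corresponding to $(A,\Lambda,B,\Gamma)$. Uniformly for $|I|\leq\eps^s$,
\[ \Delta\,{\mathcal H}_0''\,\Delta=\diag\left(h''(0),\,E''(0),\,\partial^2_{(B,\Gamma)}f(0)\right)+o(1). \]
Hence $({\mathcal H}_0'')^{-1}=O(\eps^{-2})$. The canonical actions are $(A,\eps^{-7}\Lambda,B,\eps^{-7}\Gamma)$ in case I and $(A,\eps^{-1}B)$ in case II. With respect to them, the derivatives of ${\mathcal H}_0$ of orders $1$ to $l$ are bounded, and the inverse Hessian is $O(\eps^{-16})$.

\emph{Tori.} Fill a fixed proportion of the domain of the canonical actions with disjoint balls of radius $\eps^2$. Rescale each ball to ${\mathbb B}$, subtract a constant from the Hamiltonian, and divide it by $\eps^2$. Lemma \ref{t:kam} then applies with $\vartheta=\eps^{19}$, provided $N\geq19a+l+3$. In case II, the domain has volume of order $\eps^{sd_1+(s-1)d_2}$, which gives the stated bound.
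\end{prf}

\subsection{Adding a distant monopole}\label{s:add}

Consider (\ref{e:N}) for $n$ bodies, on the collision-free phase space with $\sum X_i=\sum P_i=0$. Let $J=\sum X_i\times P_i$, and set
\[ \Sigma_n=\{J_1=J_2=0,\ J_3>0\},\qquad C=J_3|_{\Sigma_n}. \]
The manifold $\Sigma_n$ is invariant, and it is symplectic because $\{J_1,J_2\}=\pm J_3\neq0$. The function $C$ is a first integral on it and generates the vertical rotations.

Let $\Rot_1$ and $\Rot_3$ denote rotations about the first and third coordinate axes. For $\sigma\in\Sigma_n$, the state $\Rot_3(\zeta)\Rot_1(\iota)\sigma$ has vertical angular momentum $C\cos\iota$, and it has no angular momentum about the axis of the tilt. Hence the Liouville form $\sum P_i\cdot dX_i$ pulls back to
\begin{equation}\label{e:liouville}
 \Big(\sum P_i\cdot dX_i\Big)\Big|_{\Sigma_n}+C\cos\iota\,d\zeta.
\end{equation}
This identity underlies the classical reduction of the nodes \cite{De}.

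\begin{lem}\label{t:add}
Let $n\geq2$, let $q\in\mR^n$ have zero sum, and put $\mu=n/(n+1)$. Define $q_*>0$ by $\frac12\sum_i(q_*-q_i)^2=\eps^{-10}$. Let $(\sigma,K)$ range over a relatively compact open subset of $\{|K|<C(\sigma)\}\subset\Sigma_n\times\mR$, and let $(\Lambda,\Gamma)$ be near $(2,1)$. For small $\eps$, these variables and three angles $\kappa,\lambda,\gamma$ are coordinates on an open subset of $\Sigma_{n+1}$, in which
\begin{align*}
 \Omega&=\Omega_{\Sigma_n}+dK\wedge d\kappa+\eps^{-7}(d\Lambda\wedge d\lambda+d\Gamma\wedge d\gamma),\\
 \cN_{(q,q_*)}&=\cN_q(\sigma)-\eps^{-6}\frac{\mu}{2\Lambda^2}+\eps^2F.
\end{align*}
Here $F$ is smooth up to $\eps=0$ and independent of $\gamma$. At $\eps=0$, its mean over $\lambda$ is
\begin{equation}\label{e:mean}
 -\frac{\mu^3}{4n\Lambda^3\Gamma^3}\sum_{i=1}^n\left[|X_i(\sigma)|^2-3\,(X_i(\sigma)\cdot{\bf n})^2\right],
\end{equation}
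where ${\bf n}=(0,\sin\iota,\cos\iota)$ and $\iota=\arccos(K/C(\sigma))$.
\end{lem}

\begin{prf}
Let $\xi_1,\dots,\xi_n$ and $Y$ be the positions of the old bodies and of the new one, measured from the center of the old ones. The vector $Y$ has reduced mass $\mu$. Put $Y=\eps^{-4}y$, and write its conjugate momentum as $\eps^{-3}p_y$. Then
\[ \cN_{(q,q_*)}=\cN_q+\eps^{-6}\left[\frac{|p_y|^2}{2\mu}-\sum_i\frac{b_i}{|y-\eps^4\xi_i|}\right],\qquad b_i=\tfrac12\eps^{10}(q_*-q_i)^2. \]
The $b_i$ are smooth in $\eps$, with $\sum b_i=1$ and $b_i=1/n+O(\eps^5)$. Because $\sum\xi_i=0$, we have $\sum b_i\xi_i=O(\eps^5)$. The dipole term in the Hamiltonian is thus $O(\eps^{-6+4+5})=O(\eps^3)$. The multipole expansion gives
\begin{gather*}
 \cN_{(q,q_*)}=\cN_q+\eps^{-6}\left[\frac{|p_y|^2}{2\mu}-\frac1{|y|}\right]+\eps^2F,\\
 F=-\frac1{2n}\sum_i\frac{3(y\cdot\xi_i)^2-|y|^2|\xi_i|^2}{|y|^5}+O(\eps).
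\end{gather*}

Take a horizontal Kepler ellipse for $(y,p_y)$, with Delaunay action $\Lambda$, mean anomaly $\lambda$, angular momentum $\Gamma-\eps^7K$, and argument of pericenter $-\kappa$. Its energy is $-\mu/(2\Lambda^2)$. Its unscaled angular momentum is $G=D-K$, where $D=\eps^{-7}\Gamma$. Put $\zeta=\gamma+\kappa$. Rotate $\sigma$ by $\Rot_3(\zeta)\Rot_1(\iota_1)$ and the ellipse by $\Rot_3(\zeta)\Rot_1(-\iota_2)$, where $\iota_1\in(0,\pi)$ and the small angle $\iota_2$ are given by
\begin{equation}\label{e:tilts}
 \cos\iota_1=\frac KC+\frac{C^2-K^2}{2CD},\qquad\sin\iota_2=\frac{C\sin\iota_1}{G}.
\end{equation}
By the laws of cosines and sines, the total angular momentum is $(0,0,D)$. Both angles are smooth in $\eps$, with $\iota_1=\iota+O(\eps^7)$ and $\iota_2=O(\eps^7)$. Applying (\ref{e:liouville}) to both subsystems gives
\[ \Omega=\Omega_{\Sigma_n}+\eps^{-7}d\Lambda\wedge d\lambda-dG\wedge d\kappa+dD\wedge d\zeta, \]
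which is the stated form. In particular, the map is a local diffeomorphism. It is injective because the angular momenta of the two subsystems determine $\zeta$, $\iota_1$, and $\iota_2$. Rotational invariance shows that $F$ is independent of $\gamma$.

It remains to average at $\eps=0$. If $\varphi$ is the true anomaly, then $|y|^{-3}d\lambda$ is proportional to $(1+e\cos\varphi)\,d\varphi$, where $e$ is the eccentricity. Hence
\[ \langle|y|^{-3}\rangle=\frac{\mu^3}{\Lambda^3\Gamma^3},\qquad \left\langle\frac{y\otimes y}{|y|^5}\right\rangle=\frac12\langle|y|^{-3}\rangle\diag(1,1,0). \]
The height of $\xi_i$ is $X_i(\sigma)\cdot{\bf n}$, and (\ref{e:mean}) follows.
\end{prf}

\subsection{Tori of the limit problem}\label{s:twist}

Let $\cO_n\subset\Sigma_n$ be the open set on which the $X_i$ have distinct horizontal projections and
\begin{equation}\label{e:oblate}
 2\sum_iX_{i,3}^2<\sum_i\left(X_{i,1}^2+X_{i,2}^2\right).
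\end{equation}

\begin{lem}\label{t:newton}
For every $n\geq3$, there is $q\in\mR^n$, with distinct entries and zero sum, such that $\cN_q|_{\Sigma_n}$ has a Kolmogorov torus in $\cO_n$.
\end{lem}

\begin{prf}
We pass from $n$ to $n+1$ bodies by applying case I of lemma \ref{t:scales}, with $s=1/2$, to the Hamiltonian of lemma \ref{t:add}. The actions are translated so that the chosen base point becomes $0$. The function $E=-\mu/(2\Lambda^2)$ satisfies (H1).

\emph{From two bodies to three.} Take $q=(1,-1)$. The system on $\Sigma_2$ is a planar Kepler problem. Let $1+A$ be its Delaunay action, $\alpha$ its mean anomaly, and $\psi$ its argument of pericenter, which is conjugate to $C$. Its Hamiltonian is a negative multiple of $(1+A)^{-2}$. Thus (H1) holds, and $R=0$.

At $A=0$, the eccentricity satisfies $e^2=1-C^2$. The mean squares of $X_1-X_2$ along the major and minor axes are $1+4e^2$ and $1-e^2$, up to a common constant factor. Averaging (\ref{e:mean}) over $\alpha$ therefore gives $f=-c\,\Lambda^{-3}\Gamma^{-3}V$, where $c>0$ and
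\[ V=2+3e^2-3\sin^2\iota\,\left(1-e^2+5e^2\sin^2\psi\right) \]
is the function studied by Kozai \cite{Kz}. Put $u=1-C$ and $v=C-K$. Then $e^2=2u-u^2$ and $\sin^2\iota=2v+2uv-v^2+O_3$, where $O_m$ denotes terms of order $m$ in $(u,v)$. Hence
\begin{equation}\label{e:V}
 V=2+6u-6v-3u^2-24uv+3v^2+30uv\cos2\psi+O_3.
\end{equation}

The function $V$ is analytic for all small $(u,v)$ of either sign. At fixed $K=1-u-v$, its derivative in $u$ equals $12$ at the origin. Its level curves at fixed $K$ are therefore graphs $u=u(\psi)$. Let $\bar u$ and $\bar v$ be the means of $u$ and $v$ over $\psi$ along such a curve. Then $B=(1-\bar u,K)$ are action variables for $V$ in the space $(C,\psi,K,\kappa)$, and $V=\bar V(\bar u,\bar v)$ is analytic near the origin. We have $u=\bar u+O_2$ and $v=\bar v+O_2$, so averaging (\ref{e:V}) along a level curve yields
\[ \bar V=2+6\bar u-6\bar v-3\bar u^2-24\bar u\bar v+3\bar v^2+O_3. \]
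At the origin, the Hessian determinant of $\bar V$ is $-612$. That of $\Gamma^{-3}\bar V$ with respect to $(\bar u,\bar v,\Gamma)$, at $\Gamma=1$, is
\[ \det\begin{pmatrix}-6&-24&-18\\-24&6&18\\-18&18&24\end{pmatrix}=864. \]
We can thus choose small $\bar u,\bar v>0$ at which $f_B$ is Diophantine and the second determinant is still nonzero. This gives (H2).

The curves $u=0$ and $v=0$ are themselves level curves of $V$, so the chosen curve lies strictly between them. On it, $0<e<1$ and $0<\iota<\pi/2$, so all our coordinates are valid. Lemma \ref{t:scales} gives a Kolmogorov torus in $\Sigma_3$.

\emph{From $n\geq3$ bodies to $n+1$.} Let $T\subset\cO_n$ be a Kolmogorov torus. By (F1), $\cN_q=h(A)+R$ near $T$, where $h$ satisfies (H1) and $R$ vanishes to as high an order as lemma \ref{t:scales} requires. By (F2), $C$ equals a constant $C_T$ on $T$, and vertical rotations preserve $T$ and the measure $d\alpha$. The mean of $\sum X_i\otimes X_i$ over $T$ is therefore of the form $\diag(s_1,s_1,s_3)$. By (\ref{e:oblate}), $s_1>s_3$. Averaging (\ref{e:mean}) over $T$ gives
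\[ f=-\frac{\mu^3(s_1-s_3)}{4n\Lambda^3}\cdot\frac{3t^2-1}{\Gamma^3},\qquad t=\frac{K}{C_T}. \]
The Hessian determinant of $(3t^2-1)\Gamma^{-3}$ with respect to $(t,\Gamma)$ is
\[ \left[72(3t^2-1)-324t^2\right]\Gamma^{-8}=-36\,(3t^2+2)\,\Gamma^{-8}\neq0. \]
Also, $f_K\neq0$ for $t\neq0$. Thus (H2) holds with $(B,\beta)=(K,\kappa)$ at any $t\in(0,1)$. We choose $t$ so close to $1$ that the horizontal projections remain distinct on $\Rot_1(\iota)T$. Lemma \ref{t:scales} gives a Kolmogorov torus in $\Sigma_{n+1}$.

\emph{Location of the new torus.} In both steps, the old bodies stay within a bounded distance of their center and keep distinct horizontal projections. By (\ref{e:tilts}), $Y$ has horizontal length of order $\eps^{-4}$ and height $O(\eps^3)$. The new torus therefore lies in $\cO_{n+1}$ for small $\eps$. Fix such an $\eps$, small enough that $q_*$ exceeds all the $q_i$. Subtracting the mean from $(q,q_*)$ does not change (\ref{e:N}), and this completes the induction.
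\end{prf}

\subsection{Derivatives of the error}\label{s:error}

We need Theorem \ref{t:biel} with derivatives (compare \cite[\S9]{Bi98b}). This follows from interior regularity.

\begin{lem}\label{t:error}
Each derivative of $g-\tilde g$ in the coordinates $(x,\theta)$ is $O(e^{-c\rho/2})$ on $\cU_\rho$.
\end{lem}

\begin{prf}
Put
\[ u_i=z_i-\sum_{j\neq i}\operatorname{arsinh}\frac{z_i-z_j}{|w_i-w_j|}+\sqrt{-1}\,\theta_i. \]
Then
\[ du_i=\sum_j\Phi_{ij}\,dz_j+\sqrt{-1}\,(d\theta_i+W_i)+\sum_{j\neq i}\frac{z_i-z_j}{r_{ij}}\,\frac{dw_i-dw_j}{w_i-w_j}, \]
so $(w,u)$ are local holomorphic coordinates. On $\cU_\rho$, the Jacobian matrix of $(x,\theta)\mapsto(w,u)$ is within $O(1/\rho)$ of a constant orthogonal matrix, and all its derivatives are bounded. On a unit ball in these coordinates, $\tilde g$ is thus uniformly equivalent to the Euclidean metric and has uniformly bounded derivatives. By Theorem \ref{t:biel}, $g$ is also uniformly equivalent to the Euclidean metric.

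A Ricci-flat K\"ahler metric on a ball with this property has uniformly bounded derivatives of every order on the half ball. This is \cite[Theorem 1.1]{SW}, applied to a stationary K\"ahler--Ricci flow. The lemma now follows from the interpolation inequality
\[ \|g-\tilde g\|_{C^l}\leq c_l\,\|g-\tilde g\|_{C^0}^{1/2}\,\|g-\tilde g\|_{C^{2l}}^{1/2}. \]
\end{prf}

\subsection{Proof of Theorem \ref{t:main}}\label{s:end}

\emph{Removing the rotational degeneracy.} Let $q^0$ and $T\subset\cO_k$ be given by lemma \ref{t:newton}, and let $\omega$ be the frequency of $T$. On the full phase space of $\cN_{q^0}$, use the coordinates
\[ (\sigma,Z,\zeta)\mapsto\Rot_3(\zeta)\Rot_1(\iota)\sigma,\qquad \iota=\arccos(Z/C(\sigma))\in(0,\pi). \]
By (\ref{e:liouville}), the symplectic form is $\Omega_{\Sigma_k}+dZ\wedge d\zeta$, and
\begin{equation}\label{e:herman}
 \cN_{q^0}+\tfrac12J_3^2=\cN_{q^0}(\sigma)+\tfrac12Z^2.
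\end{equation}
For almost every $Z_0\in(0,C_T)$, the vector $(\omega,Z_0)$ is Diophantine. Then $T'=T\times\{Z=Z_0\}$ is a Kolmogorov torus of (\ref{e:herman}). We take $Z_0$ so close to $C_T$ that the horizontal projections are distinct on $T'$. We then choose $c_0$ so that $x=\rho X$ satisfies (\ref{e:region}) on a compact neighborhood of $T'$.

Put $\eps=\rho^{-1/2}$ in (\ref{e:scaled}). The vertical rotations of $M_k^0$ are generated by ${\mathcal J}=\eps^{-1}J_3(X,P)$. They are isometries, so ${\mathcal J}$ commutes exactly with $H$. Define
\[ {\mathcal H}=H+\tfrac12\eps^4{\mathcal J}^2=\tfrac12|q|^2+\eps^2\left[\cN_q+\tfrac12J_3^2+O(\eps)\right]+(H-\tilde H). \]

\emph{The lower bound.} For $i<k$, let $A_i=q_i-q_i^0$ and $\alpha_i=\theta_i-\theta_k$. By (F1), there are coordinates $(B,\beta)$ near $T'$ in which (\ref{e:herman}) equals $f(B)+R_0$, where $R_0=O(|B|^m)$ and $m$ is as large as we like. Then ${\mathcal H}$ has the form of case II, with
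\[ d_1=k-1,\qquad d_2=3(k-1),\qquad h=\tfrac12|q|^2,\qquad R=\eps^2R_0+H-\tilde H. \]
Hypothesis (H1) holds because $h''$ is positive definite and $\tilde H$ is independent of $\theta$. Hypothesis (H2) holds because $T'$ is a Kolmogorov torus.

Fix $s\in(0,1)$ with $2s(k-1)<\delta$. By lemma \ref{t:error}, the $C^l$ norm of $H-\tilde H$ is smaller than any power of $\eps$, since each derivative in $X$ costs only a factor $\eps^{-2}$. For large $m$, the remainder $R$ thus satisfies the hypothesis of lemma \ref{t:scales}. We obtain Lagrangian tori of ${\mathcal H}$ with Diophantine linear flow, whose union has symplectic volume at least
\begin{equation}\label{e:volume}
 c\,\eps^{-(3-4s)(k-1)}=c\,\rho^{(\frac32-2s)(k-1)}.
\end{equation}

These tori lie over the region (\ref{e:region}). Because the entries of $q^0$ are distinct, no two of their points are related by a permutation of the monopoles. Their union therefore embeds in $T^*M_k^0$. The function $H$ is a first integral of ${\mathcal H}$. By (F2), each torus lies in a level of $H$, and the geodesic flow acts on it by translations.

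Dilating the covectors only changes the speed of the geodesics. Let ${\mathcal Q}_\rho$ be the union of the tori after each has been dilated to unit length. Before this dilation, all covectors have length at most $2|q^0|$. Hence $\meas({\mathcal Q}_\rho)$ is at least a constant multiple of (\ref{e:volume}), which proves the lower bound.

\emph{The upper bound.} Consider a geodesic of speed at most one that stays in (\ref{e:region}). By (\ref{e:Htilde}) and lemma \ref{t:error},
\[ \dot x=p+O(\rho^{-1}),\qquad\dot p=O(\rho^{-2}). \]
At time $t=\rho^{3/2}$, this gives $x(t)-x(0)=\rho^{3/2}p(0)+O(\rho)$. The left side is $O(\rho)$, so $p(0)=O(\rho^{-1/2})$. Both $x$ and $p$ have $3(k-1)$ independent components, and $(q,\theta)$ ranges over a bounded set. Therefore
\[ \meas({\mathcal B}_\rho)=O\left(\rho^{3(k-1)}\rho^{-\frac32(k-1)}\right)=O\left(\rho^{\frac32(k-1)}\right). \]
\hfill$\Box$

\section{Summary and Conclusions}\label{conc}

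In the geodesic approximation, any number $k\geq3$ of $SU(2)$ BPS monopoles can remain bound forever, and the initial data for which they do so have infinite measure. The binding is caused by differences of electric charge. Although the exact flow does not conserve these charges, on our tori they stay close to their initial values for all time. The measure of such motions at distance $\rho$ has the largest growth exponent that the virial scaling $|p|\sim\rho^{-1/2}$ allows.

Several questions remain. Our clusters are strongly hierarchical in both distance and charge, and we do not know whether clusters with comparable charge differences behave in the same way for all $k$. We also expect that the loss $\delta$ in Theorem \ref{t:main} can be removed, but we have not proved this. Finally, for $k\geq3$ the tori do not separate the energy surface, even after reduction by rotations. Nearby geodesics may therefore escape by Arnold diffusion, and it is not known whether the set of bounded geodesics has interior points.

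\end{document}
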